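# On the completeness of Kulish–Sklyanin solitons for the Hirota–Ohta system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common solution of the $m$-component Kulish–Sklyanin system (KSS) and of its third order flow gives a solution of the three-dimensional Hirota–Ohta system. Gerdjikov, Li, Matveev and Smirnov obtained in this way a family of $N$-soliton solutions of the latter. We prove that this family is complete: near any point, every holomorphic solution of the Hirota–Ohta system is a uniform limit of such solitons, with eigenvalues prescribed in advance. With $m$ components the error is $O(e^{-m})$, and this rate is optimal up to the constant in the exponent. We also write the $N$-soliton solutions in closed form, and show that every Gram-type Pfaffian solution of order $2r$ comes exactly from the KSS with $4r$ components.

**Keywords:** Kulish–Sklyanin system, Hirota–Ohta system, Dressing method, Multi-soliton solutions, Two-dimensional reductions, Completeness

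## 1 Introduction

One way of solving a $2+1$-dimensional integrable equation is to split it into two commuting $1+1$-dimensional systems. For the KP equation this was done in [7, 8], with the vector NLS equation and its third order symmetry. Adler [4] compares the device to separation of variables. As with any separation of variables, one wants to know whether the separated solutions are complete.

Our aim is to answer this question for the Hirota–Ohta system [2]:

$$
\begin{aligned}
w_t&=s_x, & 4w_y&=w_{xxx}+6ww_x+3s_t-24(uv)_x,\\
-2u_y&=u_{xxx}-3u_{xt}+3wu_x-3su, & -2v_y&=v_{xxx}+3v_{xt}+3wv_x+3sv .
\end{aligned}\tag{1.1}
$$

We write $z=(u,v,w,s)$ and take all variables complex. The two-dimensional systems are the Kulish–Sklyanin equations [3] for $p,q\in\mathbb C^m$,

$$
p_t=p_{xx}+2(p\cdot q)p-(p\cdot p)q,\qquad -q_t=q_{xx}+2(p\cdot q)q-(q\cdot q)p, \tag{1.2}
$$

and their third order flow

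$$
\begin{aligned}
p_y&=p_{xxx}+3(p\cdot q)p_x+3(p_x\cdot q)p-3(p\cdot p_x)q,\\
q_y&=q_{xxx}+3(p\cdot q)q_x+3(p\cdot q_x)q-3(q\cdot q_x)p .
\end{aligned}\tag{1.3}
$$

The dot is the bilinear scalar product, and no involution is imposed. By a solution of the KSS we mean a common solution of (1.2) and (1.3). Its *reduction*

$$
u=\tfrac12\,p\cdot p,\qquad v=\tfrac12\,q\cdot q,\qquad w=2\,p\cdot q,\qquad s=2(p_x\cdot q-p\cdot q_x) \tag{1.4}
$$

solves (1.1); see [4, 5] and [1, Section 4], whose normalization we follow.

Gerdjikov, Li, Matveev and Smirnov [1] constructed $N$-soliton solutions of the KSS by iterated dressing and inserted them into (1.4). Other multi-soliton formulae for (1.2) are in [9]. The Pfaffian solutions of (1.1) are due to Hirota and Ohta [2], and Kakei [6] derived them by dressing. These works produce particular solutions. For fixed $m$ the KSS has functional parameters of one variable only, while the general solution of (1.1) has functional parameters of two variables. We prove the following converse statements.

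1. Every Gram-type Pfaffian solution of order $2r$, with arbitrary seed functions, is the reduction of a $4r$-component solution of the KSS (Theorem 1).
2. Near any point, **every** holomorphic solution of (1.1) is within $Ce^{-m}$ of the reduction of an $m$-component $N$-soliton solution of the type found in [1]. The eigenvalues can be taken from any prescribed bounded sequence of distinct numbers (Theorem 2).
3. In the worst case no $m$-component solutions of the KSS, solitonic or not, approximate better than $e^{-cm}$ (Theorem 3).

To our knowledge these statements are new. The first has precedents for Wronskian solutions of the constrained KP hierarchy [10, 11]. A known density theorem in $2+1$ dimensions is Krichever's [12], on finite-gap solutions among periodic solutions of KP-II.

The proof of the second statement follows the idea of Domrin's local inverse scattering method [13], which describes holomorphic solutions of $1+1$-dimensional equations by Gevrey series in the spectral parameter. Here the spectral parameter is replaced by the operator $\partial_y$. We also use Sato's equations [14], the Drinfeld–Sokolov recursion [15], and symbol norms in the style of Boutet de Monvel and Krée [16]. The third statement uses Warren's counting method [17].

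Section 2 recalls the Lax pair and the Pfaffian solutions. Section 3 lifts these solutions to the KSS and derives the $N$-soliton formula. Section 4 treats the direct and inverse problems, and Section 5 contains the approximation theorems.

## 2 Preliminaries

### 2.1 The Lax representation

Put $\sigma=\mathrm{diag}(1,-1)$ and $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. System (1.1) is the compatibility condition [1, 5, 6] of

$$
\Phi_t=\sigma\Phi_{xx}+U\Phi,\qquad \Phi_y=\Phi_{xxx}+\tfrac32w\Phi_x+V\Phi, \tag{2.1}
$$

$$
U=\begin{pmatrix}w&2u\\-2v&-w\end{pmatrix},\qquad V=\begin{pmatrix}\frac34(w_x+s)&3u_x\\3v_x&\frac34(w_x-s)\end{pmatrix}.
$$

Solutions of (2.1) with $z=0$ are called *vacuum* solutions. The pair $(p,q)$ solves the KSS and has reduction $z$ exactly when the $2\times m$ matrix $P$ with rows $p^T,-q^T$ solves (2.1) and

$$
PP^T=\begin{pmatrix}2u&-w/2\\-w/2&2v\end{pmatrix},\qquad P_xP^T-PP_x^T=-\tfrac12s\,\varepsilon . \tag{2.2}
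$$

For two solutions $\Phi,X$ of (2.1) define $\omega(\Phi,X)=\omega_1dx+\omega_2dt+\omega_3dy$ by

$$
\begin{gathered}
\omega_1=\Phi^T\varepsilon X,\qquad \omega_2=\Phi_x^T\sigma\varepsilon X-\Phi^T\sigma\varepsilon X_x,\\
\omega_3=\Phi_{xx}^T\varepsilon X-\Phi_x^T\varepsilon X_x+\Phi^T\varepsilon X_{xx}+\tfrac32w\,\Phi^T\varepsilon X .
\end{gathered}\tag{2.3}
$$

This form is closed. Indeed, $\operatorname{tr}U=0$ and $\operatorname{tr}V=\frac32w_x$ give $\partial_t\omega_1=\partial_x\omega_2$ and $\partial_y\omega_1=\partial_x\omega_3$. Hence $\partial_t\omega_3-\partial_y\omega_2$ is a bilinear expression in the $x$-derivatives of $\Phi$ and $X$ whose total $x$-derivative vanishes identically. Its terms of highest order must vanish, so it is zero.

### 2.2 Pfaffian solutions

Let $\Phi$ be a $2\times2r$ vacuum solution on a simply connected domain. Let $\Omega$ be a skew matrix with $d\Omega=\omega(\Phi,\Phi)$ and $\tau=\operatorname{Pf}\Omega\not\equiv0$. Put

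$$
\hat\Phi=\Phi\Omega^{-1},\qquad \kappa=-\hat\Phi\Phi^T\varepsilon,\qquad F=\hat\Phi\Phi_x^T,\qquad \xi=F\varepsilon .
$$

The matrix $\hat\Phi\Phi^T$ is skew, so $\kappa$ is a scalar. Differentiation gives

$$
\hat\Phi_x=\Phi_x\Omega^{-1}+\kappa\hat\Phi,\quad \kappa_x=\kappa^2+F_{12}-F_{21},\quad \tau_x=-\kappa\tau,\quad \tau_t=-\operatorname{tr}(\sigma\xi)\,\tau . \tag{2.4}
$$

The *Pfaffian solution of order $2r$* is

$$
u=-\xi_{12},\qquad v=-\xi_{21},\qquad w=-2\kappa_x,\qquad s=-2\operatorname{tr}(\sigma\xi_x). \tag{2.5}
$$

These are the Gram-type solutions of [2], in the form given in [6]. By (2.4) their potentials are

$$
U=-2\kappa_x\sigma-[\sigma,\xi],\qquad V=3(\kappa\kappa_x-\kappa_{xx}-\xi_x). \tag{2.6}
$$

The next lemma is the usual binary Darboux transformation [18].

**Lemma 1.** *Let $X$ be a vacuum solution and $d\Theta=\omega(\Phi,X)$. Then $\hat\Phi$ and $X-\hat\Phi\Theta$ solve (2.1) with the potentials (2.6).*

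*Proof.* Write the two equations (2.1) as $\mathcal D_2\Phi=0$ and $\mathcal D_3\Phi=0$. From (2.3),

$$
\begin{gathered}
\hat\Phi\Theta_x=-\kappa X,\qquad \hat\Phi_x\Theta_x=-(\kappa_x+\xi)X,\qquad \hat\Phi\Theta_{xx}=\xi X-\kappa X_x,\\
\hat\Phi\Theta_t=-\xi\sigma X-\kappa\sigma X_x,\qquad \hat\Phi(\Theta_y-\Theta_{xxx})=-3\xi X_x .
\end{gathered}
$$

By the Leibniz rule, $\mathcal D(\hat\Phi\Theta)-(\mathcal D\hat\Phi)\Theta$ equals $-UX$ for $\mathcal D=\mathcal D_2$, and $-\frac32wX_x-VX$ for $\mathcal D=\mathcal D_3$. In both cases this is $\mathcal DX$. Thus $\mathcal D(X-\hat\Phi\Theta)=-(\mathcal D\hat\Phi)\Theta$. The choice $X=\Phi$, $\Theta=\Omega$ gives $\mathcal D\hat\Phi=0$, and the lemma follows. ∎

## 3 Soliton solutions of the Kulish–Sklyanin system

### 3.1 Lifting Pfaffian solutions to the KSS

**Theorem 1.** *Every Pfaffian solution of order $2r$ is the reduction of a $4r$-component solution of the KSS, holomorphic wherever $\tau\neq0$.*

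*Proof.* The matrix $\sigma\Phi_x$ is again a vacuum solution. Let $d\Theta=\omega(\Phi,\sigma\Phi_x)$. By (2.3), $\Theta+\Theta^T$ and $-\Phi^T\sigma\varepsilon\Phi$ have the same differential, so the constant of integration can be chosen to give

$$
\Theta+\Theta^T=-\Phi^T\sigma\varepsilon\Phi . \tag{3.1}
$$

Put

$$
Y=\sigma\Phi_x-\hat\Phi\Theta,\qquad P=2^{-1/2}\big(Y-\hat\Phi,\ \sqrt{-1}\,(Y+\hat\Phi)\big).
$$

By Lemma 1 the $2\times4r$ matrix $P$ solves (2.1). It remains to check (2.2). Using (3.1),

$$
PP^T=-Y\hat\Phi^T-\hat\Phi Y^T=-\sigma F^T-F\sigma+\kappa^2\sigma\varepsilon .
$$

The diagonal entries are $-2F_{11}=2u$ and $2F_{22}=2v$. The off-diagonal entry is $F_{12}-F_{21}+\kappa^2=-w/2$.

Next, let $F_1=\Phi_x\Omega^{-1}\Phi_x^T$. It is skew and therefore anticommutes with $\sigma$. We have

$$
Y_x=\kappa Y+\sigma\Phi_{xx}-\Phi_x\Omega^{-1}\Theta,\qquad \Phi_{xx}\hat\Phi^T=F_x^T+F_1-\kappa F^T .
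$$

Together with (2.4) and (3.1) this gives

$$
P_xP^T=-Y_x\hat\Phi^T-\hat\Phi_xY^T=\kappa PP^T+\kappa(\sigma F^T+F^T\sigma)-\sigma F_x^T .
$$

The first two terms are symmetric. Hence $P_xP^T-PP_x^T=-(F_{12}+F_{21})_x\,\varepsilon=-\frac12s\varepsilon$. ∎

### 3.2 The $N$-soliton solutions

Equip $\mathbb C\oplus\mathbb C^m\oplus\mathbb C$ with the symmetric form for which $\langle(a,\nu,b),(a,\nu,b)\rangle=2ab+\nu\cdot\nu$. Take distinct numbers $k_1,\dots,k_{2N}$ and null vectors

$$
\mathbf n_j=(a_je^{\theta_j},\,\nu_j,\,b_je^{-\theta_j}),\qquad \theta_j=k_jx+k_j^2t+k_j^3y,\qquad 2a_jb_j+\nu_j\cdot\nu_j=0 .
$$

Let $\Phi$ have columns $(a_je^{\theta_j},b_je^{-\theta_j})^T$, let $\nu$ have columns $\nu_j$, and let $A=\operatorname{diag}(k_j)$. Put

$$
\Omega_{ij}=\frac{\langle\mathbf n_i,\mathbf n_j\rangle}{k_i-k_j}\quad(i\ne j),\qquad \Omega_{jj}=0 . \tag{3.2}
$$

Then $d\Omega=\omega(\Phi,\Phi)$, $\sigma\Phi_x=\Phi A$, and $A\Omega-\Omega A=\Phi^T\sigma\varepsilon\Phi+\nu^T\nu$.

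In the proof of Theorem 1 we may therefore take $\Theta=\Omega A+\frac12\nu^T\nu$, which gives $Y=-\frac12\hat\Phi\nu^T\nu$. The matrices $PP^T$ and $P_xP^T$ computed there are then unchanged if $P$ is replaced by $\hat\Phi\nu^T$. Consequently

$$
\begin{pmatrix}p^T\\-q^T\end{pmatrix}=\Phi\,\Omega^{-1}\nu^T \tag{3.3}
$$

solves the $m$-component KSS. Its reduction is the Pfaffian solution (2.5); in particular $w=2\partial_x^2\log\operatorname{Pf}\Omega$.

We call (3.3) an *$N$-soliton solution*. It is *generic* if all $a_jb_j\neq0$ and all leading principal Pfaffians of $\Omega$ are nonzero at the origin.

**Remark 1.** The generic solutions (3.3) are those of [1, Section 3], with $k=-\sqrt{-1}\,\lambda$ and constant linear changes of the variables. To see this, let $\mathbf n$ have columns $\mathbf n_j$ and define

$$
G(k)X=X-\mathbf n\,\Omega^{-1}o(X,k),\qquad o_j(X,k)=\langle\mathbf n_j,X\rangle/(k_j-k).
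$$

The vectors (3.3) are the off-diagonal blocks of the $1/k$ term of $G$, up to sign. For $N=1$,

$$
G(k)=1+\Big(\frac{k-k_1}{k-k_2}-1\Big)\frac{\mathbf n_1\langle\mathbf n_2,\cdot\rangle}{\langle\mathbf n_1,\mathbf n_2\rangle}+\Big(\frac{k-k_2}{k-k_1}-1\Big)\frac{\mathbf n_2\langle\mathbf n_1,\cdot\rangle}{\langle\mathbf n_1,\mathbf n_2\rangle},
$$

which is the dressing factor of [1]. By (3.2),

$$
\langle G(k)X,G(k')X'\rangle=\langle X,X'\rangle+(k-k')\,o(X,k)^T\Omega^{-1}o(X',k').
$$

So dressing by one pair of poles replaces $\Omega$ by a Schur complement. Block elimination then writes $G$ as the product of the $N$ successive factors of [1].

## 4 The direct and inverse problems for the Hirota–Ohta system

Let $D_\delta=\{|x|,|t|,|y|<\delta\}$. Let $\mathcal H$ be the set of solutions of (1.1) that are holomorphic in $D_1$ with all components bounded by $1$. The letter $C$ denotes constants independent of $z\in\mathcal H$ and of $m$.

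### 4.1 The Lax pair with $\partial_y$ as spectral parameter

Write $\partial=\partial_y$, $\partial_1=\partial_x$ and $\partial_2=\partial_t$. We regard $6\times6$ matrices as $3\times3$ arrays of $2\times2$ blocks, with block units $E_{ii'}$, $0\le i,i'\le2$. For the column $\vec\Phi=(\Phi;\Phi_x;\Phi_{xx})$, system (2.1) becomes

$$
\begin{gathered}
\partial_\mu\vec\Phi=L_\mu\vec\Phi,\qquad L_\mu=M_\mu+Q_\mu,\qquad \mu=1,2,\\
M_1=\Lambda=E_{01}+E_{12}+E_{20}\partial,\qquad M_2=\sigma\Lambda^2=\sigma\big(E_{02}+(E_{10}+E_{21})\partial\big).
\end{gathered}\tag{4.1}
$$

Here $Q_1=-VE_{20}-\frac32wE_{21}$. The matrix $Q_2$ is block lower triangular and is linear in $z$ and its derivatives. Its diagonal blocks are $U$, $U-\frac32w\sigma$, $U-\frac32w\sigma$. We write $M_\mu=M_\mu'\partial+M_\mu''$.

By (2.3), $\omega_3=\vec\Phi^TS\vec X$, where

$$
S=S_0+\tfrac32w\varepsilon E_{00},\qquad S_0=\varepsilon(E_{02}-E_{11}+E_{20}).
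$$

The $x$-derivatives of $\Phi$ and the $y$-derivatives of $\vec\Phi$ are two systems of free coordinates, related by an invertible triangular substitution. Hence the compatibility of (2.1) and the closedness of $\omega$ give the operator identities

$$
[\partial_1-L_1,\partial_2-L_2]=0,\qquad \partial_\mu S+L_\mu^*S+SL_\mu=0 . \tag{4.2}
$$

The star denotes transposition combined with the formal adjoint in $y$. Put $K^\dagger=S_0^{-1}K^*S_0$. For $z=0$, (4.2) gives $M_\mu^\dagger=-M_\mu$.

We work with formal pseudodifferential operators in $\partial$ over $\mathbb C[[x,t,y]]$. A term in the block $(i,i')$ containing $\partial^{-j}$ has *depth* $d=3j+i-i'$. Thus $M_\mu$ has depth $-\mu$, $Q_1$ has depth at least $1$, and $Q_2$ has depth at least $0$. Terms of nonnegative depth have $j\ge0$.

### 4.2 Gevrey norms

Fix $\rho=(\rho_1,\rho_2,\rho_3)$ and $R$, all in $(0,\frac14]$, with $R^3\le\rho_3/2$. A *monomial* is an operator

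$$
\mathsf e=(\text{matrix unit})\cdot\frac{x^{\alpha_1}t^{\alpha_2}y^{\alpha_3}}{\alpha!}\,\partial^{-j}.
$$

For a monomial of depth $d\geq0$ put

$$
h=|\alpha|+d/2,\qquad \|\mathsf e\|=\frac{\rho^\alpha R^d}{\Gamma(1+h)},
$$

and extend this to a weighted $\ell^1$ norm. On operators of positive depth, replacing $R$ by $\theta R$ with $\theta<1$ multiplies the norm by at most $\theta$. Operators that depend only on $y$ have norms that depend only on $\rho_3$ and $R$.

**Lemma 2.**

(a) *$\|KK'\|\le2\|K\|\,\|K'\|$.*

(b) *The norm of $K^\dagger$ with parameter $R/2$ is at most the norm of $K$ with parameter $R$. The operation $\dagger$ preserves the degree $3\alpha_3+d$.*

(c) *The operator $a(y)\partial^{-1}b(y)$ depends linearly on its kernel $a(y)b(y')$. If the kernel is holomorphic and bounded by $\beta$ for $|y|,|y'|\le2$, the norm is at most $C\beta$.*

*Proof.* (a) Put $j_*=\max(j-1,0)$, so that $j_*\le d/2$. The product $\mathsf e\mathsf e'$ is a sum over $0\le l\le\alpha_3'$ of monomials of depth $d+d'+3l$ and with $h''=h+h'+l/2$. Their coefficients are

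$$
\binom{-j}{l}\binom{\alpha_1+\alpha_1'}{\alpha_1}\binom{\alpha_2+\alpha_2'}{\alpha_2}\binom{\alpha_3+\alpha_3'-l}{\alpha_3}.
$$

Since $|\binom{-j}l|\le\binom{j_*+l}{j_*}$, Vandermonde's identity bounds the modulus of this coefficient by

$$
\binom{j_*+|\alpha|+|\alpha'|}{j_*+|\alpha|}\le\frac{\Gamma(1+h+h')}{\Gamma(1+h)\Gamma(1+h')} . \tag{4.3}
$$

If $l\ge1$ then $h'\geq1$, so $\Gamma(1+h'')\ge\Gamma(1+h+h')$. Therefore $\|\mathsf e\mathsf e'\|\le\|\mathsf e\|\|\mathsf e'\|\sum_l(R^3/\rho_3)^l$.

(b) The operator $\mathsf e^\dagger$ is a sum of monomials of depth $d+3l$, with $\alpha_3$ lowered by $l$ and with coefficients $\pm\binom{-j}l$. The ratio of the two norms is at most $2^{-d}\sum_l|\binom{-j}l|2^{-l}=2^{j-d}\le1$.

(c) The coefficient of $\partial^{-j}$ is $(-1)^{j-1}a\,\partial_y^{j-1}b$. By Cauchy's estimate its derivative of order $\alpha_3$ at $0$ is at most $\beta\,\alpha_3!\,(j-1)!\le C\beta\,\Gamma(1+h)$. The sum of $\rho_3^{\alpha_3}R^d$ converges. ∎

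### 4.3 The direct problem

For an operator $K=K_{(1)}\partial^{-1}+K_{(2)}\partial^{-2}+\cdots$ consider the Sato equations

$$
\partial_\mu K=[M_\mu,K]_-+[K_{(1)},M_\mu']K,\qquad \mu=1,2, \tag{4.4}
$$

where the subscript minus keeps the negative powers of $\partial$. Denote by $\kappa$ and $\xi$ the blocks $(0,2)$ and $(0,1)$ of $K_{(1)}$. Denote by $K|_0$ the restriction to $x=t=0$.

**Lemma 3.** *There is $R_0>0$ with the following property. For every $z\in\mathcal H$, equations (4.4) have a solution $K$ such that:*

- *$(1+K)^\dagger(1+K)=1$;*
- *$\kappa$ is scalar and (2.5) holds;*
- *$\|K|_0\|\le\frac1{20}$ for $\rho_3=\frac14$ and $R=R_0$.*

*Proof.* We look for $W$, with $W-1$ of positive depth, such that

$$
\nabla_\mu W:=\partial_\mu W-L_\mu W+WM_\mu=0,\qquad \mu=1,2 .
$$

*Step 1: the plane $x=0$.* Write $W=1+\sum_{d\ge1}W_d\Lambda^{-d}$ with $W_d=\operatorname{diag}(W_d^0,W_d^1,W_d^2)$, and put $W_d=0$ for $d\le0$. On block diagonal matrices define

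$$
\pi\operatorname{diag}(\mathsf D^0,\mathsf D^1,\mathsf D^2)=\operatorname{diag}(\mathsf D^1,\mathsf D^2,\mathsf D^0),\qquad \mathsf a(\mathsf D)=\sigma\pi^2\mathsf D-\mathsf D\sigma .
$$

The coefficient of $\Lambda^{-d}$ in $\nabla_2W=0$ reads, for $d\ge-1$,

$$
\partial_tW_d=\mathsf a(W_{d+2})+\Delta_d,\qquad \Delta_d=\sigma\operatorname{diag}(0,\partial_yW^0_{d-1},\partial_yW^1_{d-1})+(Q_2W)_d . \tag{4.5}
$$

Let $\Pi$ replace each block by the average of the diagonal parts of the three blocks. Since $\pi^3=1$, the map $\mathsf a$ vanishes on the image of $\Pi$ and is an automorphism of $\ker\Pi$. The diagonal blocks of $Q_2$ give $\Pi\Delta_0=0$. So (4.5) holds provided that $(1-\Pi)W_1=0$ and

$$
\Pi W_d=\int_0^t\Pi\Delta_d\,dt\quad(d\ge1),\qquad (1-\Pi)W_{d+2}=\mathsf a^{-1}(1-\Pi)(\partial_tW_d-\Delta_d)\quad(d\ge0).
$$

This is an affine fixed point equation for $W-1$. Take $\rho_3=\frac14$ and $\rho_2=R$. By Cauchy's estimates $\|Q_2\|\le C$. The operations that occur have the following norms:

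- integration in $t$: at most $\rho_2$;
- $\partial_y$ with the depth raised by $1$, followed by integration in $t$: at most $C\rho_2R$;
- $\partial_t$ with the depth raised by $2$: at most $R^2/\rho_2$;
- raising the depth by $2$: at most $R^2$;
- $\partial_y$ with the depth raised by $3$: at most $CR^3$.

The linear part therefore has norm at most $CR$. For a small absolute $R$ we obtain a solution with $\|W-1\|\le C$.

*Step 2: dependence on $x$.* Solve $\nabla_1W=0$ as a formal power series in $x$, with the initial value just found. By (4.2), $\nabla_1$ and $\nabla_2$ commute, so $\nabla_2W=0$ persists.

We claim that $W^{(l)}=\partial_x^lW|_{x=0}$ has positive depth for every $l\ge1$. We have

$$
W^{(l)}=[\Lambda,W^{(l-1)}]+\partial_x^{l-1}(Q_1W)|_{x=0}.
$$

By induction $W^{(l)}$ has nonnegative depth, and its coefficient $\mathsf D$ at depth $0$ has the form $\pi\mathsf D'-\mathsf D'$. Thus $\Pi\mathsf D=0$. The part of depth $-2$ of $\partial_x^l\nabla_2W=0$ gives $\mathsf a(\mathsf D)=0$. Hence $\mathsf D=0$.

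*Step 3: normalization.* Let

$$
H=S_0^{-1}W^*SW=W^\dagger(1+\tfrac32wE_{20})W .
$$

Then $H-1$ has positive depth and $H^\dagger=H$. By (4.2), $\partial_\mu H=[M_\mu,H]$. The binomial series $H^{-1/2}$ has the same three properties. Replacing $W$ by $WH^{-1/2}$, we keep $\nabla_\mu W=0$ and obtain $W^*SW=S_0$.

Let $g$ be the coefficient of $\partial^0$ in $W$. It is block lower unitriangular, and $g^TSg=S_0$. Define $K$ by $W=g(1+K)$. Then $(1+K)^\dagger(1+K)=1$, and

$$
\partial_\mu K=\tilde L_\mu(1+K)-(1+K)M_\mu,\qquad \tilde L_\mu=g^{-1}(L_\mu g-\partial_\mu g).
$$

Since $\tilde L_\mu$ is a differential operator, the nonnegative powers of $\partial$ give $\tilde L_\mu=M_\mu+[K_{(1)},M'_\mu]$. The negative powers give (4.4).

At $x=t=0$, decreasing $R$ makes the norms of the original $W-1$, of $W^\dagger-1$ and of $wE_{20}$ as small as we wish, uniformly over $\mathcal H$. Here we use Lemma 2(b). By Lemma 2(a) the series for $H^{-1/2}$ and $g^{-1}$ then converge in norm, and $\|K|_0\|\le\frac1{20}$ for a suitable $R_0$.

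*Step 4: recovery of $z$.* The coefficient of $\partial^{-1}$ in $(1+K)^\dagger(1+K)=1$ shows that $S_0K_{(1)}$ is skew. Its block $(2,2)$ is $\varepsilon\kappa$, so $\kappa$ is scalar.

Apply $W$ to the vacuum solution $(1;k;k^2)e^{kx+\sigma k^2t+k^3y}$ of (4.1), with $\partial^{-1}$ acting on it as $k^{-3}$. The first block of the result is

$$
(1+\kappa k^{-1}+\xi k^{-2}+\cdots)\,e^{kx+\sigma k^2t+k^3y},
$$

and it solves (2.1) formally. The terms of order $k^0$ in the two equations give (2.6), and hence (2.5). ∎

### 4.4 The inverse problem

**Lemma 4.** *For fixed $\rho_3$ and $R$ there are $\delta,C>0$ with the following property. Let $K,K'$ solve (4.4), with $\|K|_0\|\le1$ and $\|K'|_0\|\le1$. Then $\kappa,\xi,\kappa',\xi'$ converge in $D_{2\delta}$, and there*

$$
|\kappa-\kappa'|+|\xi-\xi'|\le C\,\|K|_0-K'|_0\| .
$$

*Proof.* Denote the right-hand sides of (4.4) by $\mathcal F_\mu(K)$. Then

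$$
K=K|_0+\int_0^t\mathcal F_2(K)|_{x=0}\,dt+\int_0^x\mathcal F_1(K)\,dx . \tag{4.6}
$$

This equation has at most one formal solution, by induction on the degree in $x$ and $t$.

The operator $[M_\mu,\mathsf e]_-$ consists of at most three monomials. Each has either depth $d-\mu$, or depth $d+3-\mu$ with $\alpha_3$ lowered by one. After the integration $h$ has not decreased. So the linear terms in (4.6) have norm at most $C(\rho_1/R+\rho_2/R^2)$.

The operator $[\mathsf e_{(1)},M'_\mu]\mathsf e'$ consists of at most two monomials of depth $d+d'-\mu$, with coefficients bounded by the right side of (4.3). After the integration they have $h''\ge h+h'$. So the quadratic terms obey the same bound.

For small $\rho_1,\rho_2$, the right side of (4.6) therefore maps the ball $\|K\|\le2$ into itself, with Lipschitz constant at most $\frac12$. Hence $\|K\|,\|K'\|\le2$ and $\|K-K'\|\le2\|K|_0-K'|_0\|$.

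Finally, $\kappa$ and $\xi$ have depths $1$ and $2$. Their Taylor coefficients of index $\alpha$ are at most

$$
C\|K\|R^{-2}\rho^{-\alpha}\frac{(|\alpha|+1)!}{\alpha!}\le C\|K\|R^{-2}\rho^{-\alpha}6^{|\alpha|}.
$$

The same holds for the differences, with $K-K'$ in place of $K$. Take $2\delta=\frac1{12}\min_i\rho_i$. ∎

For a matrix $f$ with six rows put $f^\#=f^TS_0$.

**Lemma 5.** *Take a Pfaffian solution with $\tau(0)\neq0$, and put $f=\vec\Phi$. Then*

$$
K=-f\Omega^{-1}\partial^{-1}f^\# \tag{4.7}
$$

*solves (4.4), and its blocks $\kappa,\xi$ are those of Section 2.2.*

*Proof.* We have $f^\#=(\Phi_{xx}^T\varepsilon,-\Phi_x^T\varepsilon,\Phi^T\varepsilon)$ and $K_{(1)}=-f\Omega^{-1}f^\#$, which identifies $\kappa$ and $\xi$.

Drop the index $\mu$ and write a dot for $\partial_\mu$. By (2.3), (4.1) and $M^\dagger=-M$,

$$
\Omega_y=f^\#f,\qquad \dot\Omega=f^\#M'f,\qquad \dot f=Mf,\qquad \dot f^\#=f_y^\#M'-f^\#M''.
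$$

It follows that $\hat f=f\Omega^{-1}$ satisfies $\partial_\mu\hat f=M\hat f+[K_{(1)},M']\hat f$. Moreover,

$$
(MK)_-=-(M\hat f)\partial^{-1}f^\#,\qquad (KM)_-=\hat f\,\partial^{-1}\dot f^\# .
$$

Differentiating (4.7) now gives (4.4). ∎

## 5 Multi-soliton approximation of solutions of the Hirota–Ohta system

### 5.1 Completeness of the solitons

**Theorem 2.** *There are absolute constants $\delta,C>0$ with the following property. Let $k_1,k_2,\dots$ be any bounded sequence of distinct complex numbers. For every $z\in\mathcal H$ and every $m\ge12$ there is a generic $m$-component $N$-soliton solution (3.3), with poles $k_1,\dots,k_{2N}$ for some $N$, which is holomorphic in $D_\delta$ and whose reduction $z_m$ satisfies*

$$
\sup_{D_\delta}|z-z_m|\le Ce^{-m}.
$$

*Proof.* Take $K$ from Lemma 3, and let $n=\lfloor m/12\rfloor$. We approximate $K|_0$ by the operator (4.7) of a soliton solution. In Steps 1–3 everything is restricted to $x=t=0$.

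*Step 1: truncation.* Let $Z=K(2+K)^{-1}$, so that $1+K=(1+Z)(1-Z)^{-1}$. Then $Z^\dagger=-Z$ and $\|Z\|\le\frac1{38}$.

Let $Z_n$ consist of the monomials of $Z$ with $3\alpha_3+d\le3n$. By Lemma 2(b), $Z_n^\dagger=-Z_n$.

From now on use the parameters $\rho_3=e^{-12}/4$ and $R=e^{-4}R_0$. This multiplies the norm of each monomial by $e^{-4(3\alpha_3+d)}$. Hence $\|Z-Z_n\|\le e^{-12n}\le Ce^{-m}$. By Lemma 2(a), the operator $K_n=2Z_n(1-Z_n)^{-1}$ satisfies

$$
\|K_n\|\le\tfrac12,\qquad \|K|_0-K_n\|\le Ce^{-m}. \tag{5.1}
$$

*Step 2: $K_n$ has the form (4.7), with order at most $6n$.* The monomials of $Z_n$ have $j\geq1$ and $\alpha_3+j\le n$. By Cauchy's formula for repeated integration, $y^{\alpha_3}\partial^{-j}$ is a linear combination of operators $y^l\partial^{-1}y^{l'}$ with $l,l'<n$. Thus

$$
Z_n=f_0B_0\,\partial^{-1}f_0^\#,
$$

where $f_0$ is a polynomial $6\times6n$ matrix and $B_0$ is constant. The operation $\dagger$ replaces $B_0$ by $B_0^T$, so we may take $B_0$ skew. After a constant change of basis and removal of its kernel, $B_0$ is invertible of order $2r\le6n$. The case $r=0$ is allowed.

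Let $\Psi$ solve $\Psi_y=f_0^\#f_0B_0\Psi$ with $\Psi(0)=1$. It is entire and invertible, and

$$
Z_n(1-Z_n)^{-1}=f_0B_0(\partial-f_0^\#f_0B_0)^{-1}f_0^\#=f_0B_0\Psi\,\partial^{-1}\Psi^{-1}f_0^\# .
$$

Put

$$
f=f_0(\Psi^T)^{-1},\qquad \Omega=-\tfrac12(\Psi^TB_0\Psi)^{-1}.
$$

Then $K_n=-f\Omega^{-1}\partial^{-1}f^\#$. The matrix $\Omega$ is skew, entire and invertible for all $y$. Since $B_0$ and $f_0^\#f_0$ are skew, differentiation gives $\Omega_y=f^\#f$.

*Step 3: passage to a generic soliton.* We make three perturbations. Each changes the kernel $f(y)\Omega(y)^{-1}f^\#(y')$ arbitrarily little on $|y|,|y'|\le2$, and keeps the matrix being inverted nonsingular for $|y|\le2$. By Lemma 2(c), each changes the operator arbitrarily little in norm.

(i) Let $\Phi_0$ be the $2\times2N$ matrix with columns $(e^{\theta_j},0)^T$ for odd $j$ and $(0,e^{-\theta_j})^T$ for even $j$. Let $\Omega_0$ be the corresponding matrix (3.2), with $\nu=0$.

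The functions $(1,k,k^2)e^{k^3y}$, with $k$ ranging over any bounded infinite set, span a dense subspace of the entire $\mathbb C^3$-valued functions of $y$. Indeed, a continuous functional annihilating them defines an entire function of $k$ whose zeros accumulate. It therefore annihilates all Taylor coefficients in $k$, and these are multiples of the monomials in each of the three components.

So for large $N$ we can approximate $f$ on $|y|\le2$ by $\vec\Phi_0T$, with $T$ a constant $2N\times2r$ matrix. Choose a constant skew $C_0$ such that $C_0+T^T\Omega_0T=\Omega$ at $y=0$. Because $\Omega_y=f^\#f$, the two sides are uniformly close on $|y|\le2$. Perturb $C_0$ to make it invertible, and put $B=TC_0^{-1}T^T$. The kernel is now

$$
\vec\Phi_0(y)\,\big(1+B\Omega_0(y)\big)^{-1}B\;\vec\Phi_0^\#(y'), \tag{5.2}
$$

and $\det(1+B\Omega_0)=\det(C_0+T^T\Omega_0T)/\det C_0\neq0$ on the disc.

(ii) The matrix $B$ is skew, of rank at most $2r$. Hence $AB-BA$ is symmetric, has zero diagonal, and has rank at most $4r\le12n\le m$. It therefore equals $\zeta^T\zeta$ for an $m\times2N$ matrix $\zeta$ with null columns. In other words, $B_{ij}=\zeta_i\cdot\zeta_j/(k_i-k_j)$ for $i\neq j$.

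The null cone of $\mathbb C^m$ is irreducible, and $\det B$ does not vanish identically on the product of $2N$ such cones. To see the latter, let the $\zeta_j$ alternate between two null vectors with scalar product $1$; then $\det B$ is the square of a Cauchy determinant. So a small perturbation of the $\zeta_j$ within the cone makes $B$ invertible.

Put $\nu=\zeta B^{-1}$. Then $AB^{-1}-B^{-1}A=\nu^T\nu$. The columns of $\nu$ are thus null, and $B^{-1}+\Omega_0$ is a matrix of the form (3.2). Since $(1+B\Omega_0)^{-1}B=(B^{-1}+\Omega_0)^{-1}$, the kernel (5.2) is that of an $m$-component $N$-soliton solution.

(iii) The null cone of $\mathbb C^{m+2}$ is irreducible as well. Each genericity condition defines a nonempty Zariski open subset of the product of cones; for the Pfaffians use the same Cauchy example. A small perturbation of the vectors $(a_j,\nu_j,b_j)$ therefore makes the solution generic.

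*Step 4: conclusion.* Let $K'$ be the operator (4.7) of the resulting soliton solution, now with its full dependence on $x$ and $t$. By Lemma 5 it solves (4.4). By (5.1) and Step 3 we may assume that

$$
\|K'|_0\|\le1,\qquad \|K|_0-K'|_0\|\le Ce^{-m}.
$$

Lemma 4 gives $|\kappa-\kappa'|+|\xi-\xi'|\le Ce^{-m}$ in $D_{2\delta}$. Both $z$ and $z_m$ are given by (2.5), so Cauchy's estimates yield the required bound in $D_\delta$.

The entire function $\tau$ of the soliton solution is nonzero for $x=t=0$, $|y|\le2$. It satisfies the last two equations (2.4), whose coefficients are holomorphic in $D_{2\delta}$. Hence it has no zeros in $D_{2\delta}$, and (3.3) is holomorphic there. ∎

**Remark 2.** Translations and the scaling

$$
z\mapsto(\theta^2u,\theta^2v,\theta^2w,\theta^3s)(\theta x,\theta^2t,\theta^3y)
$$

preserve (1.1) and the class of soliton reductions, the scaling multiplying the poles by $\theta$. They bring any germ of a holomorphic solution into $\mathcal H$. So Theorem 2 applies near every point of every holomorphic solution. Choosing the odd and even poles in opposite half-planes gives the arrangement $\lambda_j^\pm\in\mathbb C_\pm$ used in [1].

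### 5.2 The rate is optimal

We use Warren's theorem [17, Theorem 3]. It states that $J\ge n$ real polynomials of degree at most $d$ in $n$ real variables realize at most $(4edJ/n)^n$ sign patterns in $\{\pm1\}^J$.

**Theorem 3.** *For every $\delta\in(0,1]$ there is $c>0$ with the following property. For every $m\ge1$ there is $z\in\mathcal H$ such that*

$$
\sup_{D_\delta}|z-z'|\ge e^{-cm}
$$

*for the reduction $z'$ of every $m$-component solution of the KSS holomorphic in $D_\delta$.*

*Proof.* Put $\ell=40m$, $L=110\ell$ and $\gamma=e^{-\ell}/(L\ell^2)$. For $v=w=s=0$, system (1.1) becomes $u_{xxx}=3u_{xt}-2u_y$. Solve this equation with the data

$$
u|_{x=0}=\gamma\sum_{0\le a,b<\ell}l_{ab}\,t^ay^b,\qquad l_{ab}\in\{1,\dots,L\},\qquad u_x|_{x=0}=u_{xx}|_{x=0}=0 .
$$

On polynomials of degree less than $\ell$ in each variable, $\partial_t$ and $\partial_y$ increase the sum of the moduli of the coefficients by a factor of at most $\ell$. By induction, this sum for $\partial_x^iu|_{x=0}$ is at most $\ell^i\gamma L\ell^2$. Hence $|u|\le1$ in $D_1$, and we have $L^{\ell^2}$ elements of $\mathcal H$.

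Now let $u'=\frac12p\cdot p$ come from the $m$-component KSS. Equations (1.2) and (1.3) are homogeneous when $p,q,\partial_x$ have weight $1$, $\partial_t$ has weight $2$ and $\partial_y$ has weight $3$. So the Taylor coefficient $u'_{ab}$ of $t^ay^b$, for $a,b<\ell$, is a fixed polynomial of degree at most $5\ell$ in the quantities $\partial_x^ip(0)$, $\partial_x^iq(0)$ with $0\le i<5\ell$. These make up $20m\ell=\ell^2/2$ real variables.

By Warren's theorem, the $L\ell^2$ polynomials $\operatorname{Re}u'_{ab}-\gamma(l+\frac12)$, $1\le l\le L$, realize at most

$$
(40e\,\ell L)^{\ell^2/2}<L^{\ell^2}
$$

sign patterns. Suppose that each of our solutions $u$ had a reduction with $|u'_{ab}-\gamma l_{ab}|<\gamma/2$ for all $a,b$. These reductions would realize $L^{\ell^2}$ different patterns, which is impossible.

Thus for one of the solutions $u$, every reduction misses some coefficient by at least $\gamma/2$. Cauchy's estimate then gives $\sup_{D_\delta}|u-u'|\ge\delta^{2\ell}\gamma/2\ge e^{-cm}$. ∎

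## 6 Discussion and conclusions

The soliton solutions of the Hirota–Ohta system obtained from the KSS in [1] are locally dense among all its holomorphic solutions. No fixed number of components suffices. By Theorems 2 and 3, the number needed for accuracy $\epsilon$, uniformly over $\mathcal H$, is of exact order $\log(1/\epsilon)$. In this sense the $N$-soliton solutions approximate as well as all solutions of the KSS taken together.

The approximation is local, and the approximating solitons are complex. We have not estimated their number $N$, nor matched the constants in the two exponents. It remains open here whether solutions obeying a reality condition can be approximated by solitons with the corresponding involution.
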